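\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\TSPP}{TSPP}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\asym}{\mathbf{ASym}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}

\numberwithin{equation}{section}

\title[A short proof of the ASM--TSPP expansion]{A short proof of the Schur
expansion relating alternating sign matrices and totally symmetric plane
partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aigner, Fischer, Konvalinka, Nadeau and Tewari showed that a symmetric
polynomial which refines the enumeration of alternating sign matrices has a
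Schur expansion indexed by totally symmetric plane partitions. We give a short
and self-contained proof of their theorem. One division with remainder by a
quadratic polynomial turns the defining antisymmetrizer into a deformation of
the Weyl denominator determinant of type $D$, and the expansion is then read
off by multilinearity.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Alternating sign matrices} (ASMs) and \emph{plane partitions} are linked
by several identities that are much easier to state than to explain. The best
known ones say that ASMs, descending plane partitions and totally symmetric
self-complementary plane partitions are counted by the same numbers
\cite{Andrews79,Andrews94,Zeilberger96}. In 2020, Aigner, Fischer, Konvalinka,
Nadeau and Tewari \cite{AFKNT} found a link of another kind, in which
\emph{totally symmetric plane partitions} (TSPPs) index the Schur expansion of
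a generating function of ASMs. Our aim is to give a simpler proof of this
result.

The generating function in question is the symmetric polynomial
\[
\A_n(u,v,w;\x):=\frac{\asym_{x_1,\ldots,x_n}\left[\prod\limits_{i=1}^n x_i^{i-1}
\prod\limits_{1\le i<j\le n}(v+wx_i+ux_ix_j)\right]}
{\prod\limits_{1\le i<j\le n}(x_j-x_i)}
\]
in $\x=(x_1,\ldots,x_n)$, where
$\asym_{x_1,\ldots,x_n}F=\sum_{\sigma\in\mathcal S_n}\sgn(\sigma)
F(x_{\sigma(1)},\ldots,x_{\sigma(n)})$. At $w=1-u-v$ and $\x=(z,1,\ldots,1)$ it
counts $n\times n$ ASMs by their two inversion numbers and the position of the
$1$ in the first row \cite{FischerRiegler15,Fischer18}. The main theorem of
\cite{AFKNT} is the case $w=1-u-v$ of the following statement;\footnote{In the
statement of \cite[Theorem~1.3]{AFKNT} on arXiv, the exponent of $v$ is
misprinted as $\binom n2-\sum b_i$. The exponent given here is the one in the
example and the proof there, and in \cite{FS24}.} the version with an
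independent $w$ is due to Fischer and Schreier-Aigner \cite{FS24}. The notation
is recalled in Section~\ref{sect:notions}.

\begin{theo}\label{thm:main}
For a TSPP $T$ with $\diag(T)=(a_1,\ldots,a_l|b_1,\ldots,b_l)$, put
$\pi(T)=(a_1,\ldots,a_l|b_1+1,\ldots,b_l+1)$. Then, for every $n\ge1$,
\[
\A_n(u,v,w;\x)=\sum_{T\in\TSPP_{n-1}}
u^{\sum_i(a_i+1)}\,w^{\sum_i(b_i-a_i)}\,v^{\binom n2-\sum_i(b_i+1)}\,
s_{\pi(T)}(\x).
\]
\end{theo}

For instance, the five TSPPs inside a $(2,2,2)$-box give
\[
\A_3=v^3+uv^2s_{1,1}+uvw\,s_{1,1,1}+u^2v\,s_{2,1,1}+u^3s_{2,2,2}.
\]

Put $X=-v/x$ and $Y=ux+w$. The proof in \cite{AFKNT} starts from a general
antisymmetrizer-to-determinant lemma, which yields a determinant with columns
$(Y^j-X^j)/(Y-X)$. These columns mix powers of $X$ and $Y$. As a result, each
Schur coefficient first appears as an $n\times n$ determinant of alternating
binomial sums. A recursion is derived for these determinants, and it is matched
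with a recursion for a second family of determinants, which count TSPPs by the
Lindstr\"om--Gessel--Viennot theorem. The full version \cite{FS24} follows the
same plan. The general lemma has since received a concise proof \cite{FH} and a
generalization \cite{FR26}, but these concern the first step only.

We show instead that the antisymmetrizer is the determinant with columns
\begin{equation}\label{eq:f}
f_0=1,\qquad f_j=ux(ux+w)^{j-1}+(-v/x)^j\quad(j\ge1).
\end{equation}
Now each $f_j$ with $j\ge1$ splits into a polynomial and a single negative
power of $x$. Choosing one of the two summands in every column selects the legs
of $\pi(T)$, and expanding the chosen polynomials selects its arms. No
determinant has to be attached to an individual Schur coefficient, so the
binomial sums and the two recursions to be matched disappear. The argument uses
only division of polynomials and the elementary properties of determinants.

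Several ingredients are borrowed. The induction in Lemma~\ref{lem:det}, which
changes the last column by means of a polynomial with prescribed roots, follows
\cite[Lemma~3.1]{AFKNT}, see also \cite{FH,FR26}. What we add is the division
by $t^2-wt+uv$, which produces \eqref{eq:f}. The splitting of columns imitates
the classical derivation of Littlewood's identities from Weyl's denominator
formula \cite[I.5, Example~9]{Macdonald95}. Lemma~\ref{lem:chain} describes the
familiar lattice paths of a TSPP \cite{Okada89,Stembridge95} in coordinates,
which lets us do without tilings and the Lindstr\"om--Gessel--Viennot theorem.
The work closest to \eqref{eq:f} is that of H\"ormayer and Schreier-Aigner
\cite[Theorem~1.1]{HS26}. They express the sum over TSPPs as a Jacobi--Trudi
type determinant whose rows, for their parameter $k=1$, carry the coefficients
of the $f_j$ up to sign, and they also split such rows by multilinearity. Their
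formula comes from dualizing lattice paths and from a Giambelli type formula
for the TSPP side; for the equality with the ASM side they refer to
\cite{FS24}.

The paper is organized as follows. Section~\ref{sect:notions} fixes the notation
and computes the generating function of TSPPs whose diagonal has given legs.
Section~\ref{sect:lem} establishes the determinant with columns \eqref{eq:f},
and Section~\ref{sect:proof} expands it.

\section{Frobenius notation, TSPPs and strict partitions}\label{sect:notions}

We write determinants as products in the exterior algebra of the vector space
of Laurent polynomials in $x$ over $\mathbb Q(u,v,w)$, that is, we identify
\[
h_1\wedge\cdots\wedge h_m=\det_{1\le i,j\le m}\big(h_j(x_i)\big).
\]
Partitions are padded with zeros where necessary. The \emph{parts} of a
partition $\lambda$ are its positive entries, $|\lambda|$ is their sum, and
$\lambda$ is \emph{strict} if they are distinct. If $\lambda$ has at most $n$
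parts, its Schur polynomial is
\[
s_\lambda(\x)=C\cdot x^{\lambda_1}\wedge x^{\lambda_2-1}\wedge\cdots\wedge
x^{\lambda_n-n+1},\qquad
C:=\frac{(x_1\cdots x_n)^{n-1}}{\prod_{1\le i<j\le n}(x_i-x_j)}.
\]
Let $\lambda'$ be the conjugate of $\lambda$ and $l$ the number of $i$ with
$\lambda_i\ge i$. In \emph{Frobenius notation} one lists arms and legs,
$\lambda=(\lambda_1-1,\ldots,\lambda_l-l|\lambda'_1-1,\ldots,\lambda'_l-l)$.
For $\lambda=(\alpha_1-1,\ldots,\alpha_l-1|\beta_1,\ldots,\beta_l)$ we have the
standard formula
\begin{equation}\label{eq:schur}
s_\lambda(\x)=C\cdot x^{\alpha_1}\wedge\cdots\wedge x^{\alpha_l}\wedge
x^{-c_1}\wedge\cdots\wedge x^{-c_{n-l}},
\end{equation}
where $c_1<\cdots<c_{n-l}$ are the elements of
$\{0,\ldots,n-1\}\setminus\{\beta_1,\ldots,\beta_l\}$. Indeed, the numbers
$j-1-\lambda_j$ with $l<j\le n$ increase strictly and lie in
$\{0,\ldots,n-1\}$. None of them equals $\beta_i=\lambda_i'-i$, since
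$\lambda_j+\lambda'_i-i-j+1$ is positive if $\lambda_j\ge i$ and negative
otherwise.

\begin{defi}
A \emph{TSPP} is a finite order ideal $T$ of $\mathbb Z_{>0}^3$, ordered
componentwise, that is invariant under all permutations of the coordinates. The
TSPPs contained in $\{1,\ldots,m\}^3$ form the set $\TSPP_m$. We let
$T_{i,j}=\#\{k:(i,j,k)\in T\}$ and $\diag(T)=(T_{1,1},T_{2,2},\ldots)'$.
\end{defi}

The Young diagram of $\diag(T)=(a_1,\ldots,a_l|b_1,\ldots,b_l)$ is
$\{(i,j):(i,j,j)\in T\}$. Hence the numbers
\[
\alpha_i(T):=\#\{j\ge i:(i,j,j)\in T\},\qquad
\beta_i(T):=\#\{k\ge i:(i,i,k)\in T\}
\]
equal $a_i+1$ and $b_i+1$ for $i\le l$, and vanish for $i>l$. They form strict
partitions $\alpha(T)$ and $\beta(T)$ with $l$ parts each. Moreover,
$T\in\TSPP_{n-1}$ if and only if $\beta_1(T)\le n-1$, and in this case
$s_{\pi(T)}(\x)$ is given by \eqref{eq:schur} with $\alpha=\alpha(T)$ and
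$\beta=\beta(T)$.

We record all of $T$ by setting, for $d\ge0$,
\[
\alpha^{(d)}_i:=\#\{j\ge i:(i,j,j+d)\in T\},
\]
so that $\alpha(T)=\alpha^{(0)}$ and $\beta_i(T)=\#\{d:\alpha_i^{(d)}>0\}$. For
example, the array $(T_{i,j})$ with rows $4443$, $4321$, $4211$, $3110$ gives
the sequence $(3,1),(3,1),(2),(1),\emptyset,\ldots$, and $\beta(T)=(4,2)$.

\begin{lem}\label{lem:chain}
The map $T\mapsto(\alpha^{(0)},\alpha^{(1)},\ldots)$ is a bijection from TSPPs
to the eventually empty sequences of strict partitions with
$\alpha_i^{(d)}-\alpha_i^{(d+1)}\in\{0,1\}$ for all $i$ and $d$.
\end{lem}

\begin{proof}
Sorting the coordinates preserves the componentwise order, so TSPPs correspond
to finite order ideals in the poset of sorted triples $(i,i+e,i+e+d)$, where
$i\ge1$ and $e,d\ge0$. The ideal of $T$ is given by $e<\alpha_i^{(d)}$.

The order on sorted triples is generated by lowering a single coordinate by
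$1$: to reach a smaller triple, lower the first coordinate, then the second,
then the third. These three moves turn $(i,e,d)$ into $(i-1,e+1,d)$,
$(i,e-1,d+1)$ and $(i,e,d-1)$. For an arbitrary array of non-negative integers
$\alpha_i^{(d)}$, the set defined by $e<\alpha_i^{(d)}$ is therefore an ideal
if and only if, for all $i$ and $d$,
\[
\alpha_i^{(d)}>\alpha_{i+1}^{(d)}\text{ whenever }\alpha_{i+1}^{(d)}>0,\qquad
\alpha_i^{(d+1)}\ge\alpha_i^{(d)}-1,\qquad
\alpha_i^{(d)}\ge\alpha_i^{(d+1)}.\qedhere
\]
\end{proof}

For $j\ge1$, let $g_j:=ux(ux+w)^{j-1}$ be the first summand of $f_j$.

\begin{prop}\label{prop:tspp}
Let $\beta$ be a strict partition with $l$ parts. Writing $\alpha=\alpha(T)$,
we have
\[
g_{\beta_1}\wedge\cdots\wedge g_{\beta_l}
=\sum_{T:\ \beta(T)=\beta}u^{|\alpha|}w^{|\beta|-|\alpha|}\,
x^{\alpha_1}\wedge\cdots\wedge x^{\alpha_l}.
\]
\end{prop}

\begin{proof}
We use induction on $\beta_1$; for $\beta=\emptyset$ both sides are $1$. Let
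$\beta^-$ arise from $\beta$ by subtracting $1$ from each part. To pass from
the left-hand side for $\beta^-$ to that for $\beta$, one multiplies each factor
by $ux+w$ and then, if $\beta_l=1$, appends the factor $ux$. This operation is
linear. As $|\beta|=|\beta^-|+l$, it sends the summand of a TSPP $S$ with
$\beta(S)=\beta^-$ to
\[
\sum_{\alpha}u^{|\alpha|}w^{|\beta|-|\alpha|}\,
x^{\alpha_1}\wedge\cdots\wedge x^{\alpha_l},
\]
where $\alpha$ runs over the $l$-tuples of positive integers with
$\alpha_i-\alpha_i(S)\in\{0,1\}$. Such a tuple decreases weakly, so its term
vanishes unless it is a strict partition. By Lemma~\ref{lem:chain}, placing
these strict partitions in front of the sequence of $S$, for all $S$, produces
every $T$ with $\beta(T)=\beta$ exactly once.
\end{proof}

\section{A determinant with split columns}\label{sect:lem}

Let $X_i=-v/x_i$ and $Y_i=ux_i+w$ be the values of $X$ and $Y$ at $x=x_i$. The
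key observation is that the quadratic polynomial $q(t):=t^2-wt+uv$, which does
not depend on $x$, satisfies
\begin{equation}\label{eq:q}
q(Y)=ux\,(Y-X),\qquad q(X)=-X\,(Y-X).
\end{equation}
Both identities are immediate from $Y-w=ux$ and $uv=-uxX$.

\begin{lem}\label{lem:det}
For every $n\ge1$,
\[
\asym_{x_1,\ldots,x_n}\Bigg[\prod_{1\le i<j\le n}(Y_j-X_i)\Bigg]
=f_0\wedge f_1\wedge\cdots\wedge f_{n-1}.
\]
\end{lem}

\begin{proof}
For $n=1$ both sides are $1$, so let $n\ge2$. The permutations with
$\sigma(n)=i$ contribute $(-1)^{n-i}\prod_{k\ne i}(Y_i-X_k)$ times the
corresponding antisymmetrizer in the variables other than $x_i$. By induction
and Laplace expansion, the left-hand side is thus the determinant whose $i$-th
row is
\[
\Big(f_0(x_i),\ \ldots,\ f_{n-2}(x_i),\ \prod_{k\ne i}(Y_i-X_k)\Big).
\]
Divide $P(t):=\prod_{k=1}^n(t-X_k)$ by $q(t)$ with remainder:
\[
P(t)=q(t)\sum_{j=1}^{n-1}r_jt^{j-1}+r_0t+r_{-1},\qquad r_{n-1}=1.
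\]
Using $P(X_i)=0$ and then \eqref{eq:q}, we obtain
\[
\prod_{k\ne i}(Y_i-X_k)=\frac{P(Y_i)-P(X_i)}{Y_i-X_i}
=\sum_{j=1}^{n-1}r_j\big(ux_iY_i^{j-1}+X_i^j\big)+r_0
=\sum_{j=0}^{n-1}r_jf_j(x_i).
\]
The $r_j$ are the same for all $i$. Subtracting multiples of the other columns
therefore turns the last column into $(f_{n-1}(x_i))_{1\le i\le n}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Since $v+wx_i+ux_ix_j=x_i(Y_j-X_i)$, the expression that is antisymmetrized in
the definition of $\A_n$ equals $(x_1\cdots x_n)^{n-1}\prod_{i<j}(Y_j-X_i)$. We
apply Lemma~\ref{lem:det} and reverse the order of the columns. The resulting
sign turns $\prod_{i<j}(x_j-x_i)$ into $\prod_{i<j}(x_i-x_j)$, so
\[
\A_n(u,v,w;\x)=C\cdot f_{n-1}\wedge\cdots\wedge f_1\wedge f_0.
\]

Now expand, using $f_j=g_j+(-v)^jx^{-j}$ for $j\ge1$ and $f_0=x^0$. In each
term, the indices $j$ for which $g_j$ is chosen form a strict partition
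$\beta=(\beta_1,\ldots,\beta_l)$ with $\beta_1\le n-1$. Let
$c_1<\cdots<c_{n-l}$ be the other indices in $\{0,\ldots,n-1\}$. For
$j=c_1,c_2,\ldots$ in turn, move the factor $(-v)^jx^{-j}$ to the right end. It
passes exactly the $j$ factors that come from $f_{j-1},\ldots,f_0$, and this
cancels its sign $(-1)^j$. Hence
\begin{equation}\label{eq:split}
\A_n(u,v,w;\x)=\sum_{\beta}v^{\binom n2-|\beta|}\,C\cdot
g_{\beta_1}\wedge\cdots\wedge g_{\beta_l}\wedge
x^{-c_1}\wedge\cdots\wedge x^{-c_{n-l}}.
\end{equation}
By Proposition~\ref{prop:tspp} and \eqref{eq:schur}, the right-hand side equals
\[
\sum_{T\in\TSPP_{n-1}}u^{|\alpha(T)|}\,w^{|\beta(T)|-|\alpha(T)|}\,
v^{\binom n2-|\beta(T)|}\,s_{\pi(T)}(\x).
\]
As $\alpha_i(T)=a_i+1$ and $\beta_i(T)=b_i+1$ for $i\le l$, this is the
assertion.\qed

\section{Final remarks}

The explicit coefficients found in \cite{AFKNT} come out as a by-product. We
have $g_{b+1}=\sum_a\binom ba u^{a+1}w^{b-a}x^{a+1}$. Comparing the coefficients
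of $x^{a_1+1}\wedge\cdots\wedge x^{a_l+1}$ in Proposition~\ref{prop:tspp} thus
shows that exactly $\det_{1\le i,j\le l}\big(\binom{b_j}{a_i}\big)$ TSPPs have
the diagonal $(a_1,\ldots,a_l|b_1,\ldots,b_l)$. This is
\cite[Proposition~2.1]{AFKNT}.

For $w=0$ the double product in the definition of $\A_n$ is symmetric, and
$\A_n=\prod_{i<j}(v+ux_ix_j)$. At $(u,v,w)=(1,-1,0)$ we have $f_j=x^j+x^{-j}$
for $j\ge1$, and Lemma~\ref{lem:det} becomes Weyl's denominator formula of type
$D_n$. At $(u,v,w)=(1,1,0)$, equation \eqref{eq:split} is Littlewood's identity
\[
\prod_{1\le i<j\le n}(1+x_ix_j)
=\sum_{\beta}s_{(\beta_1-1,\ldots,\beta_l-1|\beta_1,\ldots,\beta_l)}(\x).
\]
That the sum over TSPPs generalizes this identity was pointed out in
\cite{HS26}. The argument above shows that its classical proof generalizes as
well: the parameter $w$ merely replaces the monomials $(ux)^j$ by
$ux(ux+w)^{j-1}$.

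\begin{thebibliography}{99}

\bibitem{AFKNT}
F.~Aigner, I.~Fischer, M.~Konvalinka, P.~Nadeau, and V.~Tewari.
Alternating sign matrices and totally symmetric plane partitions.
\emph{S\'em. Lothar. Combin.}, 84B:Art.~77, 2020. arXiv:2005.12448.

\bibitem{Andrews79}
G.~E. Andrews.
Plane partitions (III): The weak Macdonald conjecture.
\emph{Invent. Math.}, 53:193--225, 1979.

\bibitem{Andrews94}
G.~E. Andrews.
Plane partitions V: The TSSCPP conjecture.
\emph{J. Combin. Theory Ser. A}, 66:28--39, 1994.

\bibitem{Fischer18}
I.~Fischer.
Constant term formulas for refined enumerations of Gog and Magog trapezoids.
\emph{J. Combin. Theory Ser. A}, 158:560--604, 2018.

\bibitem{FH}
I.~Fischer and H.~H\"ongesberg.
Alternating sign matrices with reflective symmetry and plane partitions:
$n+3$ pairs of equivalent statistics and a Cauchy-type identity.
arXiv:2207.04469.

\bibitem{FR26}
I.~Fischer and M.~Reibnegger.
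A new antisymmetrizer-to-determinant formula and a conjecture of Colomo and
Pronko. arXiv:2608.24548, 2026.

\bibitem{FischerRiegler15}
I.~Fischer and L.~Riegler.
Vertically symmetric alternating sign matrices and a multivariate Laurent
polynomial identity.
\emph{Electron. J. Combin.}, 22(1), 2015.

\bibitem{FS24}
I.~Fischer and F.~Schreier-Aigner.
Alternating sign matrices and totally symmetric plane partitions.
\emph{Algebr. Comb.}, 7(5):1319--1345, 2024. arXiv:2201.13142.

\bibitem{HS26}
J.~H\"ormayer and F.~Schreier-Aigner.
Determinantal formulae for a symmetric generating function of totally symmetric
plane partitions. arXiv:2605.04626, 2026.

\bibitem{Macdonald95}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem{Okada89}
S.~Okada.
On the generating functions for certain classes of plane partitions.
\emph{J. Combin. Theory Ser. A}, 51:1--23, 1989.

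\bibitem{Stembridge95}
J.~R. Stembridge.
The enumeration of totally symmetric plane partitions.
\emph{Adv. Math.}, 111:227--243, 1995.

\bibitem{Zeilberger96}
D.~Zeilberger.
Proof of the alternating sign matrix conjecture.
\emph{Electron. J. Combin.}, 3(2):R13, 1996.

\end{thebibliography}

\end{document}
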